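\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\BB{\mathbb B}
\def\OO{\mathcal O}
\def\LL{\mathcal L}
\def\RR{\mathcal R}
\def\mm{\mathfrak m}
\def\E{{\sf e}}
\def\ot{\otimes}
\def\Zb{\overline Z}
\def\Uqgln{U_q(\widehat{\mathfrak{gl}}_N)}
\def\pf{\noindent{\it Proof.}\enspace}
\def\epf{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Irreducibility of Bethe equations\\[4pt] and $p$-adic monodromy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study Bethe vectors of the homogeneous periodic $\Uqgln$ spin chain as
functions of the twist, with $q$ fixed. Under explicit arithmetic conditions we
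prove that all eigenvectors of a given weight are branches of one algebraic
function. This holds for the Heisenberg chain of any odd length when the number
of magnons is coprime to the length. For chains of prime length it holds for
every $q$ and every weight with at least three nonzero entries. The proof is
$p$-adic.
\end{abstract}

\section{Introduction}

The Bethe ansatz \cite{B} and its nested version \cite{BVV,KR} describe
eigenvectors of a spin chain by means of two objects. The first is a
vector-valued rational function, the off-shell Bethe vector. For $\Uqgln$ it is
given by a trace formula \cite{TV1}, and it was identified with a projection of
Drinfeld currents in \cite{KPT,KP}. The second is the system of Bethe equations,
whose solutions have to be substituted into this function. Completeness theorems,
such as those of \cite{TV2,MTV,CLV}, show that there are as many solutions as
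eigenvectors.

These theorems do not tell how different solutions are related. When the twist of
the boundary conditions goes around a loop, the eigenvectors are permuted. If the
permutations act transitively, then one eigenvalue, known as a function of the
twist, determines all the others of the same weight, and an algebraic identity
checked for the ground state holds for all excited states. A phenomenon of this
kind was found for the quartic oscillator in \cite{BW} and proved in \cite{EG}.
In integrable field theory it is used to compute excited states \cite{DT}. The
related question about algebraic degrees of the energies of the Heisenberg chain
has been studied by computer for short chains \cite{JJZ,BM}.

The closest earlier results are due to Prolhac. For $N=2$, in the totally
asymmetric limit $q\to0$, all Bethe roots are zeros of one explicit polynomial.
It is shown in \cite{P1} that the resulting Riemann surface is connected if and
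only if the length $L$ and the number of particles $M$ are coprime. The case
$q\ne0$ is discussed in \cite{P2,P3}. In particular, in \cite{P2} the Bethe
equations are decoupled by a change of variable that is a formal series in $q$.
Deformation from $q=0$ can only give statements with an unknown finite set of
exceptional values of $q$. It says nothing about a given model, for instance
about the Heisenberg chain $q=1$.

We prove transitivity for given values of $q$ and in any rank. Consider the
subspace of weight $(m_1,\dots,m_N)$ in $(\CC^N)^{\ot L}$, with all $m_a>0$.
Theorem~\ref{main} states that the characteristic polynomial of the transfer
matrix on this subspace is irreducible over the field of rational functions of
the twist in two cases:
\begin{itemize}
\item[(A)] $m_{N-1}$ and $m_N$ are coprime, and $q+q^{-1}$ is prime to
$m_{N-1}+m_N$;
\item[(B)] $N\ge3$, the length $L$ is prime, and $q$ is arbitrary.
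\end{itemize}
The condition on $q$ in (A) is defined in Section~\ref{s5}. It holds for all
transcendental $q$, and for $q=1$ if the sum is odd. For $N=2$ we deduce that the
characteristic polynomial of the Hamiltonian is irreducible in each momentum
sector (Theorem~\ref{xxz}). As a consequence, for all but finitely many rational
magnetic fluxes, the degree over $\QQ^{\rm ab}$ of every $M$-magnon energy of the
Heisenberg ring with $2M+1$ sites is the $M$-th Catalan number. Our results do
not cover the Heisenberg ring of even length, and we do not determine the full
monodromy group.

At an extreme twist the Bethe roots are small and proportional to roots of unity.
Over $\CC$ the branch points that mix the solutions lie far from this region, and
their positions are not known. We replace $\CC$ by a $p$-adic field, with $p$
dividing the order of these roots of unity. Then some of the branching takes
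place where the Bethe roots are still small. There the equations can be decoupled
by a convergent change of variables, a $p$-adic counterpart of the one in
\cite{P2}, and their Galois group can be computed.

Section~2 recalls the nested Bethe ansatz and constructs a basis of Bethe vectors
at an extreme twist. In Section~3 we add boundary points to the variety of
solutions of the Bethe equations. Section~4 contains the $p$-adic argument. The
main results are stated and proved in Section~5.

\section{Nested Bethe ansatz for $\Uqgln$}

\subsection{The transfer matrix}

Fix $q\in\CC^\times$ and put
\begin{equation}\label{gf}
d=q+q^{-1},\qquad g(x,y)=1-dx+xy,\qquad f(x,y)=\frac{g(y,x)}{x-y}\,.
\end{equation}
Let $e_1,\dots,e_N$ be the standard basis of $\CC^N$, and $\E_{ij}$ the matrix
units. We use the $R$-matrix
\begin{equation}\label{R}
\begin{split}
R(x,y)={}&\sum_i\E_{ii}\ot\E_{ii}+\frac{x-y}{g(y,x)}\sum_{i\ne j}\E_{ii}\ot\E_{jj}\\
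&+\sum_{i<j}\frac{(1-qx)(1-q^{-1}y)\,\E_{ij}\ot\E_{ji}
+(1-q^{-1}x)(1-qy)\,\E_{ji}\ot\E_{ij}}{g(y,x)}\,.
\end{split}
\end{equation}
For $q^2\ne1$ the substitution $u=(1-q^{-1}x)/(1-qx)$, $v=(1-q^{-1}y)/(1-qy)$
turns $f(x,y)$ into $(qu-q^{-1}v)/(u-v)$, and $f(x,y)R(x,y)$ into the $R$-matrix
of \cite{KPT}. For $q=1$ formula \eqref{R} gives the rational $R$-matrix with the
spectral parameter $x/(1-x)$. For every $q$, the operator $R(0,0)$ is the
permutation.

For $\mathbf z=(z_1,\dots,z_L)$ define operators $\LL_{ij}(x)$ on
$(\CC^N)^{\ot L}$ by
$$
\sum_{i,j}\E_{ij}\ot\LL_{ij}(x)=R^{(0L)}(x,z_L)\cdots R^{(01)}(x,z_1).
$$
The homogeneous chain is the case $\mathbf z=0$. Its {\it transfer matrix} with
the {\it twist} $\kappa=(\kappa_1,\dots,\kappa_N)$ is
$$
T(x)=\sum_{a=1}^N\kappa_a\LL_{aa}(x).
$$
We normalize the twist by $\kappa_N=1$. The operators $T(x)$ are polynomial in
$x$, commute with each other and preserve weights.

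Let $N\ge2$, and let $m=(m_1,\dots,m_N)$ be positive integers with sum $L$. The
subspace $V_m$ of weight $m$ has dimension $D=L!/(m_1!\cdots m_N!)$. Put
\begin{equation}\label{data}
r=N-1,\qquad n_a=m_a+\dots+m_N,\qquad M_a=n_a-m_a,\qquad a=1,\dots,r.
\end{equation}
Thus $n_1=L$, $n_{a+1}=M_a$ and $0<M_a<n_a$.

\subsection{Bethe vectors}

Let $X_a=(x^a_1,\dots,x^a_{M_a})$, $a=1,\dots,r$. We call these the variables of
{\it level} $a$. The off-shell Bethe vector is defined by induction on $N$:
\begin{equation}\label{rec}
\BB(\mathbf z;X_1,\dots,X_r)=\sum_{i_1,\dots,i_{M_1}=2}^N
\psi_{i_1\dots i_{M_1}}\,\LL_{1i_1}(x^1_1)\cdots\LL_{1i_{M_1}}(x^1_{M_1})\,
e_1^{\ot L}.
\end{equation}
Here $\psi_{i_1\dots i_{M_1}}$ are the coordinates of the vector
$\BB(X_1;X_2,\dots,X_r)$ for the chain of length $M_1$ built on the span of
$e_2,\dots,e_N$. For a one-dimensional space the Bethe vector is the tensor power
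of the basis vector. Up to a scalar factor, \eqref{rec} is the weight function
of \cite{TV1,KPT}.

\begin{lemma}\label{nonzero}
The function \eqref{rec} is regular at the point where all its arguments vanish.
Its value there is a vector of the standard basis.
\end{lemma}

\pf
All denominators have the form $g(y,x)$, and $g(0,0)=1$. For $\mathbf z=0$ we have
$$
\LL_{1i}(0)\,e_{j_1}\ot\dots\ot e_{j_L}
=\delta_{1,j_L}\,e_i\ot e_{j_1}\ot\dots\ot e_{j_{L-1}}.
$$
Since $M_1\le L$, the claim follows by induction on $N$.
\epf

From now on $\mathbf z=0$. Let $X_0=(0,\dots,0)$, with $L$ entries, and
$X_{r+1}=\emptyset$. Put
\begin{equation}\label{F}
F_a(x)=x^{n_a}\prod_{y\in X_{a-1}}\frac{1-y/x}{g(y,x)}\
\prod_{x'\in X_a}\frac{g(x',x)}{g(x,x')}\
\prod_{w\in X_{a+1}}\frac{g(x,w)}{1-x/w}\,.
\end{equation}
The {\it Bethe equations} are
\begin{equation}\label{BE}
(-1)^{M_a-1}F_a(x^a_j)=\frac{\kappa_a}{\kappa_{a+1}}\prod_{w\in X_{a+1}}w,
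\qquad a=1,\dots,r,\quad j=1,\dots,M_a.
\end{equation}
A point $(X_1,\dots,X_r)$ is {\it admissible} if its coordinates are nonzero,
coordinates of the same or adjacent levels are distinct, and $g$ does not vanish
on pairs of coordinates of the same or adjacent levels.

We use the basic result of the nested Bethe ansatz \cite{BVV,KR}. At an admissible
solution of \eqref{BE} one has $T(x)\BB=\tau(x)\BB$, where
\begin{equation}\label{tau}
\tau(x)=\sum_{a=1}^N\tau_a(x),\qquad
\tau_a(x)=\kappa_a\,x^L\prod_{y\in X_{a-1}}f(x,y)\prod_{w\in X_a}f(w,x).
\end{equation}
The solutions used below depend holomorphically on $q$, so for them this identity
holds for all $q\in\CC^\times$ by continuity. Note that \eqref{BE} implies
\begin{equation}\label{ratio}
\tau_{a+1}(x)/\tau_a(x)=-F_a(x)/F_a(x^a_1).
\end{equation}

\subsection{Solutions at an extreme twist}

Counting solutions at a degenerate twist is a standard device, cf.\ \cite{TV2}.
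Take parameters $\sigma=(\sigma_1,\dots,\sigma_r)$ and set
\begin{equation}\label{sigma}
\rho_a=\sigma_a\cdots\sigma_r,\qquad
\kappa_a/\kappa_{a+1}=\rho_a^{n_a}\rho_{a+1}^{-M_{a+1}},\qquad
x^a_j=\rho_a\xi^a_j,
\end{equation}
where $\rho_{r+1}=1$ and $M_{r+1}=0$. The map $\sigma\mapsto\kappa$ is a finite
covering of tori. In the variables $\sigma,\xi$ the Bethe equations are regular at
$\sigma=0$, where they read
\begin{equation}\label{lim}
(\xi^a_j)^{n_a}=(-1)^{M_a-1}\prod_l\xi^{a+1}_l .
\end{equation}
We solve \eqref{lim} starting from $a=r$. Up to permutations within the levels,
there are $\prod_a\binom{n_a}{M_a}=D$ solutions with distinct coordinates on each
level. Their Jacobian matrices are triangular and invertible. Hence each of them
extends to a holomorphic solution $\xi(\sigma)$, which is admissible for small
nonzero $\sigma_a$. We call these the {\it standard solutions}.

\begin{proposition}\label{complete}
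For generic small $\sigma$, the $D$ standard solutions give pairwise distinct
eigenvalues $\tau(x)$, and their Bethe vectors form a basis of $V_m$.
\end{proposition}

\pf
The vectors are nonzero by Lemma~\ref{nonzero}. So it is enough to recover the
sets $\{\xi^a_j(0)\}$ from $\tau$, regarded as a function of $x$ and $\sigma$.

Fix $a$, put $x=\rho_a\xi$ with generic $\xi$, and let
$\sigma_1=\dots=\sigma_r\to0$. For every $b$ the number $F_b(x^b_1)$ has the order
of $\rho_b^{n_b}$. If $b>a$, then $F_b(x)=O(\rho_{b-1}^{n_b})$. If $b<a$, then
$F_b(x)$ has the order of $\rho_a^{n_b}(\rho_{b+1}/\rho_a)^{M_{b+1}}$, which is at
least that of $\rho_{b+1}^{n_b}$. By \eqref{ratio}, the quotient
$\tau_{b+1}/\tau_b$ tends to $0$ for $b>a$, to $\infty$ for $b<a$, and to
$-(\xi/\xi^a_1(0))^{n_a}$ for $b=a$. Therefore $\tau(\rho_a\xi)$, divided by a
factor independent of $\xi$, tends to
$$
\xi^{L-n_a}\,\frac{\xi^{n_a}-\xi^a_1(0)^{n_a}}{\prod_j(\xi-\xi^a_j(0))}\,.
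$$
This polynomial has $m_a\ge1$ nonzero roots. They lie in one coset of the group of
$n_a$-th roots of unity, and the numbers $\xi^a_j(0)$ form the rest of that coset.
\epf

\section{The variety of Bethe roots}

\subsection{Boundary points}

We need a slightly wider class of systems. Take any integers $0<M_a<n_a$,
$a=1,\dots,r$, and two elements $\delta,\varepsilon$ of an algebraically closed
field of characteristic zero. Define $F_a$ by \eqref{F} with
$$
g(x,y)=1-\delta x+\varepsilon xy,
$$
omitting the products over $X_0$ and $X_{r+1}$. Let $Z$ be the variety of
admissible points such that
\begin{equation}\label{Z}
F_a(x^a_j)/F_a(x^a_1)=1,\qquad a=1,\dots,r,\quad j=2,\dots,M_a .
\end{equation}
For the data \eqref{data} and $(\delta,\varepsilon)=(d,1)$, it consists of the
admissible solutions of the Bethe equations with all twists. The $\kappa_a$ are
regular functions on it, defined by \eqref{BE}.

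Introduce coordinates $s_a$, $y^a_j$ by
$$
x^a_j=s_a\cdots s_r\,y^a_j,\qquad y^a_1=1 .
$$
Then $x^a_j/x^{a+1}_l=s_ay^a_j/y^{a+1}_l$. Consider the open set where the $y^a_j$
are nonzero and distinct on each level, and the factors $g$ and
$1-x^a_j/x^{a+1}_l$ are nonzero. We allow the $s_a$ to vanish. Equations
\eqref{Z} are regular on this set and define a variety $\Zb\supset Z$. Call a
point of $\Zb$ {\it smooth} if the differentials of the equations are linearly
independent at it. A smooth point lies on exactly one irreducible component, and
this component has dimension $r$.

Let $Z_a\subset\Zb_a$ be the varieties defined in the same way by the levels
$a,\dots,r$ alone. Thus $\Zb_1=\Zb$, and $Z_{r+1}=\Zb_{r+1}$ is a point.

Write $\mu_n$ for the group of $n$-th roots of unity. On the locus $s_a=0$ of
$\Zb_a$ the equations of level $a$ become $(y^a_j)^{n_a}=1$. The other equations
become those of $\Zb_{a+1}$, because $g(0,x)=1$. So a sequence
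$Y=(\zeta_1,\dots,\zeta_{M_a})$ of distinct elements of $\mu_{n_a}$ and a point
$w\in\Zb_{a+1}$ define a point
$$
(Y,w)\in\Zb_a,\qquad s_a=0,\quad y^a_j=\zeta_j/\zeta_1 .
$$

\begin{lemma}\label{stratum}
If $w$ is smooth, then $(Y,w)$ is smooth. If $C$ is the component through $w$,
then the component through $(Y,w)$ contains $\{Y\}\times C$.
\end{lemma}

\pf
Delete from the Jacobian matrix at $(Y,w)$ the derivatives with respect to $s_a$.
What remains is block diagonal. One block is the Jacobian matrix of the functions
$(y^a_j)^{n_a}$, and the other is that of $\Zb_{a+1}$ at $w$. This proves the first
claim. The second holds because $\{Y\}\times C$ is irreducible and passes through
$(Y,w)$.
\epf

\subsection{Corners}

A {\it corner} of $\Zb$ is a point with $s_1=\dots=s_r=0$. It is given by
sequences of roots of unity $(Y^1,\dots,Y^r)$, and it is smooth by
Lemma~\ref{stratum}. For two corners we write $c\sim c'$ if they lie on the same
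component. This equivalence relation is preserved and reflected by embeddings of
algebraically closed fields. Lemma~\ref{stratum} shows that
\begin{equation}\label{lift}
c\sim c'\ \text{ in }\Zb_{a+1}\quad\Longrightarrow\quad
(Y,c)\sim(Y,c')\ \text{ in }\Zb_a .
\end{equation}
The system with $\delta=\varepsilon=0$ will be called {\it degenerate}.

\begin{lemma}\label{sym}
\begin{itemize}
\item[(i)] The relation $\sim$ does not change when $(\delta,\varepsilon)$ is
replaced by $(\lambda\delta,\lambda^2\varepsilon)$, $\lambda\ne0$.
\item[(ii)] Corners equivalent for the degenerate system are equivalent for all
$\delta,\varepsilon$.
\item[(iii)] For the degenerate system, the relation $\sim$ is preserved when the
order of the pairs $(n_a,M_a)$ is reversed and all $y^a_j$ are inverted.
\end{itemize}
\end{lemma}

\pf
For (i), multiply all $x^a_j$ by $\lambda$. This changes only $s_r$. The degenerate
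equations do not contain $s_r$ and coincide with the general equations at $s_r=0$.
This gives (ii). For (iii), invert all $x^a_j$ and reverse the order of the levels.
Since $g=1$, formula \eqref{F} shows that $F_a(x)$ is replaced by $1/F_a(1/x)$, so
the equations are preserved. The coordinates $s_1,\dots,s_{r-1}$ are only permuted.
\epf

\section{Bethe equations over $p$-adic rings}

In this section $\OO$ is a complete discrete valuation ring with maximal ideal
$\mm$. Its fraction field $K$ has characteristic zero, and its residue field $k$
is algebraically closed of characteristic $p$. We assume that $\OO$ contains
$\delta,\varepsilon$ and all roots of unity under consideration.

For a positive integer $n$ put
$$
\beta(\eta)=\begin{cases}\eta^n(1+\eta),&p\mid n,\\ \eta^n,&p\nmid n.\end{cases}
$$
Let $\Pi_p(n)$ be the group of all permutations of $\mu_n$ that preserve every
coset of the Sylow $p$-subgroup. It is trivial if $p\nmid n$.

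\subsection{A normal form}

\begin{lemma}\label{normal}
Let $B=\OO[[x_1,\dots,x_M]]$ and $u\in B[[x]]$. Suppose that $u(0)$ is a unit. If
$p\mid n$, suppose also that $u'(0)$ is a unit. Then
$$
x^nu(x)=c\,\beta(h(x))
$$
for a unit $c\in B$ and a series $h\in xB[[x]]$ such that $h'(0)$ is a unit.
\end{lemma}

\pf
If $p\nmid n$, take $h=x\,(u/u(0))^{1/n}$.

Let $p\mid n$. The nonzero critical point of $\beta$ is $\eta_*=-n/(n+1)\in\mm$.
The series $nu+xu'$ has constant term $nu(0)$, and its linear coefficient
$(n+1)u'(0)$ is a unit. By the Weierstrass preparation theorem it has a zero equal
to $n$ times a unit of $B$. Multiplying $x$ by a unit, we may assume that this zero
is $\eta_*$. Multiplying $u$ by a unit, we may also assume that
$u(\eta_*)=1+\eta_*$. Then $u'(\eta_*)=-nu(\eta_*)/\eta_*=1$, and so
$$
u(x)=1+x+(x-\eta_*)^2\,b(x),\qquad b\in B[[x]].
$$
We look for $h$ in the form $h=x\bigl(1+(x-\eta_*)v\bigr)$ with $v\in B[[x]]$.
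Since $n+(n+1)x=(n+1)(x-\eta_*)$, the equation $\beta(h)=x^nu$ is equivalent to
$$
(n+1)\,v+\sum_{i=2}^{n+1}\Bigl(\binom ni+x\binom{n+1}i\Bigr)(x-\eta_*)^{i-2}\,v^i=b .
$$
Modulo the maximal ideal of $B[[x]]$ this is $v+\binom n2v^2=\bar b$. The last
equation has a root in $k$. The root is simple, because the derivative of the left
hand side is $1+n(n-1)v=1$. By Hensel's lemma it lifts to $B[[x]]$. Finally,
$h'(0)=1-\eta_*v(0)$ is a unit.
\epf

\subsection{A Galois group}

Let $\eta(t)=t+O(t^2)\in K[[t]]$ be the solution of $\beta(\eta)=t^n$. Put
$$
e=t^n,\qquad A=\OO[[e]],\qquad \eta_\zeta=\eta(\zeta t),\quad\zeta\in\mu_n .
$$
If $p\mid n$, Hensel's lemma splits off from $\beta(\eta)-e$ a linear factor over
$A$, whose root equals $-1$ at $e=0$. So in both cases the $\eta_\zeta$ are the
roots of a monic polynomial $W\in A[\eta]$ congruent to $\eta^n$ modulo $(\mm,e)$.

Let $\RR\subset K[[t]]$ be the ring generated over $A$ by all $\eta_\zeta$. It is
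a domain finite over $A$. Hence it is a complete local ring, and the $\eta_\zeta$
lie in its maximal ideal. We can therefore substitute them into power series with
coefficients in $\OO$. The result agrees with the $t$-adic substitution in
$K[[t]]$, since the terms of degree at least $i$ contribute $O(t^i)$ in both cases.
The Galois group $G$ of $W$ over the fraction field of $A$ acts on $\RR$ by local
automorphisms, so it commutes with these substitutions. We regard $G$ as a group
of permutations of $\mu_n$.

\begin{lemma}\label{galois}
The group $G$ contains $\Pi_p(n)$.
\end{lemma}

\pf
We may assume that $p\mid n$. Let $p^\nu$ be the largest power of $p$ dividing $n$.
Call $(\zeta,\zeta')$ a {\it close pair} if
$\zeta'/\zeta\in\mu_{p^\nu}\setminus\{1\}$. We first show that the close pairs form
one orbit of $G$.

For $\zeta\ne1$ the quotient $\theta=\eta_\zeta/\eta_1$ satisfies
$\Phi(\theta,\eta_1)=0$, where
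$$
\Phi(\theta,\eta)=(1+\theta+\dots+\theta^{n-1})+\eta\,(1+\theta+\dots+\theta^n).
$$
The only other root of $\Phi(\theta,\eta_1)$ has a pole at $t=0$. Modulo
$(\mm,\eta)$ the polynomial $\Phi$ has a zero of order $p^\nu-1$ at $\theta=1$. Let
$P(\theta,\eta)\in\OO[[\eta]][\theta]$ be the corresponding Weierstrass polynomial.
It is monic of degree $p^\nu-1$ and divides $\Phi$. The coefficient of $\eta$ in
$\Phi$ is a unit at $\theta=1$, so the equation $\Phi=0$ can be solved for $\eta$.
Thus
$$
\OO[[\eta]][\theta]/(P)\ \cong\ \OO[[\eta,\theta-1]]/(\Phi)\ \cong\ \OO[[\theta-1]].
$$
This is a domain. Hence $P(\theta,\eta_1)$ is irreducible over the fraction field
of $\OO[[\eta_1]]=A[\eta_1]$.

The roots of $P(\theta,\eta_1)$ are regular at $t=0$, with values congruent to $1$
modulo $\mm$. So they are exactly the $\eta_\zeta/\eta_1$ with
$\zeta\in\mu_{p^\nu}\setminus\{1\}$. The substitutions $t\mapsto\zeta t$ show that
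$G$ contains the translations of $\mu_n$. It follows that the close pairs are
characterized by the $G$-invariant condition
$P(\eta_{\zeta'}/\eta_\zeta,\eta_\zeta)=0$, and that $G$ is transitive on them.

Next we find a transposition in $G$. Let $e_*=\beta(\eta_*)$, a nonzero element of
$\mm$, and embed $A$ in $\overline K[[e-e_*]]$. At $e=e_*$ the polynomial $W$ has
the double root $\eta_*$, and its other roots are simple. So $n-2$ roots of $W$ lie
in $\overline K[[e-e_*]]$. The other two have the form
$\eta_*\pm\alpha\sqrt{e-e_*}+\dots$ with $\alpha\ne0$. Changing the sign of the
square root gives a transposition $(\zeta\,\zeta')\in G$.

The pair $(\zeta,\zeta')$ is close. Otherwise the transposition would send a close
pair $(\zeta,\zeta'')$ to the pair $(\zeta',\zeta'')$, which is not close. By
conjugation $G$ contains the transpositions of all close pairs, and these generate
$\Pi_p(n)$.
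\epf

\subsection{Adding a level}

A point $w$ of $Z_{a+1}$ with coordinates in $\OO$ is {\it regular} if its reduction
modulo $\mm$ is admissible and smooth. Put
\begin{equation}\label{gamma}
\gamma_a(w)=\delta M_a+\sum_{j=1}^{M_{a+1}}
\Bigl(\frac1{x^{a+1}_j}+\varepsilon x^{a+1}_j-\delta\Bigr).
\end{equation}
We call a regular point $w$ {\it good} if $p\nmid n_a$ or $\gamma_a(w)$ is a unit.
In particular, the point $Z_{r+1}$ is good if $p\nmid n_r$ or $\delta M_r$ is a
unit.

\begin{proposition}\label{step}
Let $w$ be a good point of $Z_{a+1}$.
\begin{itemize}
\item[(i)] For any $Y$ and any $\pi\in\Pi_p(n_a)$, the points $(Y,w)$ and
$(\pi Y,w)$ lie on the same component of $\Zb_a$.
\item[(ii)] If $a>1$, then for some $Y$ the component through $(Y,w)$ contains a
good point of $Z_a$ over a ring $\OO'\supset\OO$ of the same kind as $\OO$.
\end{itemize}
\end{proposition}

\pf
Write $n=n_a$, $M=M_a$ and $X_a=X=(x_1,\dots,x_M)$. We begin by decoupling the
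equations.

The equations of the levels $a+1,\dots,r$ in $Z_a$ are regular at $X=0$, where they
become the equations of $Z_{a+1}$. Since $w$ is regular, some maximal minor of
their Jacobian matrix at $w$ is a unit. We solve these equations for the variables
of this minor, keeping the other coordinates of $w$ fixed. This gives a solution
$w(X)$ with coordinates in $\OO[[X]]$ and with $w(0)=w$.

After substituting $w(X)$ we have $F_a(x)=x^nu(x;X)$ with $u\in\OO[[X]][[x]]$.
Formula \eqref{F} gives
$$
u(0;0)=1,\qquad \partial_xu(0;0)=\gamma_a(w).
$$
By Lemma~\ref{normal}, $F_a(x)=c(X)\,\beta(h(x;X))$. The series $h_j=h(x_j;X)$ is
$x_j$ times a unit, and the constant term of this unit does not depend on $j$.
Hence $\mathbf h=(h_1,\dots,h_M)$ is a system of coordinates in $\OO[[X]]$, and
\begin{equation}\label{xh}
x_j=h_j/v_j(\mathbf h),
\end{equation}
where the $v_j\in\OO[[\mathbf h]]$ are units with a common constant term. In these
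coordinates the equations of level $a$ are
\begin{equation}\label{free}
\beta(h_j)/\beta(h_1)=1,\qquad j=2,\dots,M.
\end{equation}

For $Y=(\zeta_1,\dots,\zeta_M)$ substitute $h_j=\eta_{\zeta_j}$. We obtain a point
$\mathbf x(Y)$ of $Z_a$ over $K((t))$, all of whose coordinates $x^b_j$ lie in
$\RR$. By \eqref{xh}, $x_j/x_1=\zeta_j/\zeta_1+O(t)$ and $s_a=O(t)$. So
$\mathbf x(Y)$ is a formal arc in $\Zb_a$ that starts at $(Y,w)$.

(i) The point $(Y,w)$ is smooth and $K$-rational. Therefore the component $C$
through it is defined over $K$ and contains the arc $\mathbf x(Y)$. By
Lemma~\ref{galois}, $\pi$ is induced by an automorphism of $\RR$ that is the
identity on $\OO$. This automorphism sends $\mathbf x(Y)$ to $\mathbf x(\pi Y)$.
Hence $\mathbf x(\pi Y)$ satisfies the equations of $C$, and so does its starting
point $(\pi Y,w)$.

(ii) The localization of $A$ at the prime ideal $\mm A$ is a discrete valuation
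ring with residue field $k((e))$. Extend its valuation to the fraction field of
$\RR$. Then embed the resulting valuation ring, by a local homomorphism, in a
complete discrete valuation ring $\OO'$ with algebraically closed residue field.
Since $\RR\subset\OO'$, each $\mathbf x(Y)$ is now a point with coordinates in
$\OO'$ on the component through $(Y,w)$.

The image of $\RR$ in the residue field of $\OO'$ is a domain finite over $k[[e]]$.
It carries the $e$-adic absolute value. We work in this domain and keep the same
letters for the images. All $\eta_\zeta$ have absolute value
$\varrho=|e|^{1/n}<1$. They are distinct and $\beta'(\eta_\zeta)\ne0$, because
$\beta'(\eta)$ reduces to $\eta^n$ if $p\mid n$, and to $n\eta^{n-1}$ otherwise.

It follows that the $x_j$ are nonzero and distinct. The other quantities in the
definition of admissibility are nonzero as well: they are values of power series
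with unit constant terms. To compute the rank of the Jacobian matrix we may
eliminate the variables of the chosen minor and pass from $X$ to $\mathbf h$, since
both operations are invertible over $\OO[[X]]$. This leaves the Jacobian matrix of
\eqref{free}, which has rank $M-1$ because $\beta'(\eta_\zeta)\ne0$. So every
$\mathbf x(Y)$ is regular.

Since $M<n$, there are sequences $Y,Y'$ that differ only in their first entries
$\zeta,\zeta'$. Put $\alpha=|\eta_\zeta-\eta_{\zeta'}|>0$. By \eqref{gamma} and
\eqref{xh},
$$
\gamma_{a-1}=\sum_j v_j(\mathbf h)/h_j+(\text{an element of }\OO[[\mathbf h]]).
$$
When $Y$ is replaced by $Y'$, the value of an element of $\OO[[\mathbf h]]$ changes
by at most $\alpha$ in absolute value. The change of $1/h_1$ has absolute value
exactly $\alpha/\varrho^2$. All other contributions to the change of $\gamma_{a-1}$
are at most $\alpha/\varrho$. Thus the reductions of $\gamma_{a-1}(\mathbf x(Y))$
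and $\gamma_{a-1}(\mathbf x(Y'))$ differ, and one of the two points is good.
\epf

\begin{corollary}\label{chain}
Let $1\le a\le b\le r$. Suppose that the component of $\Zb_{b+1}$ through a corner
$c$ contains a good point. Then $\Zb_{a+1}$ has a corner
$c'=(Y^{a+1},\dots,Y^b,c)$ such that
$$
(Y,c')\sim(\pi Y,c')\qquad\text{for all $Y$ and all }\pi\in\Pi_p(n_a).
$$
\end{corollary}

\pf
Apply Proposition~\ref{step}(ii) $b-a$ times. By Lemma~\ref{stratum} we get a good
point $w$ of $Z_{a+1}$ on the component through a corner $c'$ of the stated form.
By the same lemma, $(Y,w)$ and $(Y,c')$ lie on the same component for every $Y$.
Now use Proposition~\ref{step}(i).
\epf

\section{Irreducibility of the spectrum}\label{s5}

We return to the spin chain. Consider the polynomial
$$
\chi_m(z,x)=\det\bigl(z-T(x)|_{V_m}\bigr)\ \in\ \CC(\kappa)[z,x].
$$
It is reducible if the $m_a$ have a common divisor $\ell>1$. Indeed, $T(0)$ is the
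twisted cyclic shift, and $T(0)^L=\prod_a\kappa_a^{m_a}$ on $V_m$. So the operator
$T(0)^{L/\ell}\prod_a\kappa_a^{-m_a/\ell}$ has finite order. It is defined over
$\CC(\kappa)$, commutes with $T(x)$ and is not scalar. Its eigenspaces give a
factorization of $\chi_m$. We expect that away from the free fermion point $d=0$
there are no other obstructions.

\medskip\noindent
{\bf Conjecture.} {\it If $d\ne0$ and $\gcd(m_1,\dots,m_N)=1$, then $\chi_m$ is
irreducible.}
\medskip

We prove two cases of the Conjecture. Say that $d$ is {\it prime to} $n$ if for
every prime $p\mid n$ there is an embedding $\QQ(d)\to\overline\QQ_p$ such that
$|d|_p\ge1$. This holds for all $n$ if $d$ is transcendental or an algebraic unit,
for example if $q\ne1$ is a root of unity of odd order. A rational number is prime
to $n$ if its numerator is coprime to $n$.

\begin{theorem}\label{main}
Assume one of the following conditions:
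\begin{itemize}
\item[\rm(A)] $m_{N-1}$ and $m_N$ are coprime, and $d$ is prime to $m_{N-1}+m_N$;
\item[\rm(B)] $N\ge3$ and $L$ is prime.
\end{itemize}
Then all standard solutions of the Bethe equations, with all orderings of the roots
within the levels, lie on one irreducible component of $Z$. In particular, they are
analytic continuations of each other in $\kappa$. The polynomial $\chi_m$ is
irreducible over $\CC(\kappa)$.
\end{theorem}

The theorem rests on the next statement, which is proved in Subsection~\ref{last}.

\begin{proposition}\label{corners}
Under condition {\rm(A)} or {\rm(B)}, all corners of $\Zb$ are equivalent.
\end{proposition}

\noindent{\it Proof of Theorem~\ref{main}.}\enspace
Let $C$ be the component that contains all corners. For a standard solution we have
$s_a=\sigma_a\xi^a_1/\xi^{a+1}_1$, where $\xi^{r+1}_1=1$, and
$y^a_j=\xi^a_j/\xi^a_1$. So the solution parametrizes a neighbourhood of a corner
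in $\Zb$. This neighbourhood lies in $C$ and is Zariski dense there. The map from
$C$ to the space of twists is dominant and generically finite. Over a dense Zariski
open set it is a connected covering, which proves the first two claims.

By Proposition~\ref{complete}, $\chi_m$ is the product of $D$ distinct factors
$z-\tau(x)$, one for each standard solution. Let $\chi'$ be a nonconstant factor of
$\chi_m$ over $\CC(\kappa)$. Then $\chi'(\tau(x),x)=0$ for some standard solution.
By \eqref{tau} this is an identity between rational functions of $x$ and of a point
of $C$. Hence it holds for all standard solutions, and $\chi'$ has degree $D$ in
$z$.
\epf

\begin{corollary}
Assume {\rm(A)} or {\rm(B)}, and let $M_1\ge5$. Then no Bethe root $x^1_j$ of a
standard solution can be expressed through the twist by radicals.
\end{corollary}

\pf
The group $S_{M_1}$ preserves $C\cap Z$ and acts faithfully on its function field,
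fixing $\CC(\kappa)$. So the $x^1_j$ are conjugate over $\CC(\kappa)$, and the
Galois group of their minimal polynomial has the subquotient $S_{M_1}$.
\epf

\subsection{The XXZ Hamiltonian}

Let $N=2$, $m=(L-M,M)$ and $d=2\Delta$. In terms of the Pauli matrices, the
Hamiltonian of the XXZ ring with a magnetic flux is
$$
H(\omega)=\sum_{i\in\mathbb Z/L}\Bigl(\omega\,\sigma^+_i\sigma^-_{i+1}
+\omega^{-1}\sigma^-_i\sigma^+_{i+1}+\frac\Delta2\,\sigma^z_i\sigma^z_{i+1}\Bigr).
$$
It commutes with the cyclic shift. The eigenspaces of the shift in $V_m$ are the
{\it momentum sectors}. If $L$ and $M$ are coprime, the group of shifts acts freely
on the standard basis of $V_m$, and each sector has dimension $\frac1L\binom LM$.

\begin{theorem}\label{xxz}
Let $0<M<L$ be coprime, and let $2\Delta$ be prime to $L$. Let $P(\omega,E)$ be the
characteristic polynomial of $H(\omega)$ in a momentum sector.
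\begin{itemize}
\item[(i)] The polynomial $P$ is irreducible over $\CC(\omega)$.
\item[(ii)] Let $\Delta$ be algebraic. Then for all but finitely many roots of
unity $\omega$, the polynomial $P(\omega,E)$ is irreducible over the field generated
by $\Delta$ and all roots of unity.
\end{itemize}
\end{theorem}

\pf
(i) Put $\kappa_1=\omega^L$ and $\Omega={\rm diag}(\omega,1)$. The $R$-matrix
commutes with $\Omega\ot\Omega$. So conjugation by
$1\ot\Omega\ot\dots\ot\Omega^{L-1}$ transforms $T(x)$ into
$$
{\rm tr}_0\bigl(\Omega^{(0)}R^{(0L)}(x,0)\cdots\Omega^{(0)}R^{(01)}(x,0)\bigr).
$$
At $x=0$ this operator acts on $V_m$ as $\omega^{L-M}$ times the cyclic shift. By
\eqref{R},
$$
R(0,0)\,\partial_xR(x,0)=\E_{12}\ot\E_{21}+\E_{21}\ot\E_{12}
-q\,\E_{22}\ot\E_{11}-q^{-1}\E_{11}\ot\E_{22}.
$$
On a ring the patterns $12$ and $21$ occur equally often. Hence the logarithmic
derivative of the transfer matrix at $x=0$ is $H(\omega)-L\Delta/2$, up to a
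reflection of the ring. Thus $\tau(0)/\omega^{L-M}\in\mu_L$ labels the momentum
sector, and the energy is $E=\tau'(0)/\tau(0)+L\Delta/2$.

By Theorem~\ref{main}, the absolute Galois group of $\CC(\kappa_1)$ is transitive on
the eigenvalues $\tau$. Its subgroup fixing $\omega$ has index $L$, so it has at
most $L$ orbits. This subgroup preserves each of the $L$ sectors. Therefore it is
transitive on each sector, and $P$ is a power of an irreducible polynomial.

It remains to find a simple root of $P$. For a standard solution with
$\sigma_1=\omega$, formula \eqref{tau} gives
\begin{equation}\label{energy}
E=\sum_j(x_j+x_j^{-1}-d)+\frac{L\Delta}2=\omega^{-1}\sum_j\xi_j^{-1}+O(1),
\qquad \frac{\tau(0)}{\omega^{L-M}}=\prod_j\xi_j^{-1}.
\end{equation}
Here $\{\xi_j\}=\{\xi^1_j(0)\}$ is an arbitrary set of $M$ roots of
$\xi^L=(-1)^{M-1}$. If $|\sum\xi_j^{-1}|$ is maximal, then the $\xi_j^{-1}$ are $M$
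roots nearest to the direction of their sum, so they are consecutive. There are $L$
sets of consecutive roots, and they lie in different sectors because $L$ and $M$
are coprime. So in each sector exactly one eigenvalue has a leading coefficient of
maximal modulus. This eigenvalue is simple.

(ii) We use the following result \cite[Corollary 1]{DZ}. Let $F$ be the maximal
cyclotomic extension of a number field, and let $Q\in F[\omega,E]$. If
$Q(\omega^l,E)$ is irreducible over $F$ for all positive integers $l\le\deg_EQ$,
then $Q(\zeta,E)$ is irreducible over $F$ for all but finitely many roots of unity
$\zeta$.

By \eqref{energy}, all roots of $P$ are Laurent series in $\omega$. So the splitting
field of $P$ is unramified at $\omega=0$. It is therefore linearly disjoint from
$\CC(\omega^{1/l})$, which is totally ramified there. By (i), $P(\omega^l,E)$ is
irreducible over $\CC(\omega)$ for every $l$. It remains to take for $Q$ the
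polynomial obtained from $P$ by clearing the denominator, which is a power of
$\omega$.
\epf

For $\Delta=1$ and $L=2M+1$ the degree of $P$ is $\frac1{M+1}\binom{2M}M$. This
gives the statement on Catalan numbers made in the Introduction. Part (ii) does not
identify the exceptional roots of unity. In particular, it does not settle the
conjectures of \cite{BM}, which concern $\omega=1$.

\subsection{Proof of Proposition~\ref{corners}}\label{last}

The group $\mu_n$ is generated by its Sylow subgroups. So the transpositions
contained in the groups $\Pi_p(n)$, $p\mid n$, are the edges of a connected graph on
$\mu_n$. Hence these groups together generate all permutations of $\mu_n$.

We regard $\Zb$ as a variety over the algebraic closure of $\QQ(d)$. For each prime
$p$ we are free to choose an embedding of this field in $\overline\QQ_p$. We then
take for $\OO$ the ring of integers of the completed maximal unramified extension of
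$\QQ_p(d,\mu_{n_1},\dots,\mu_{n_r})$.

\medskip\noindent{\it Case} (A).\enspace
For every $p$ the point $Z_{r+1}$ can be made good. If $p$ divides
$n_r=m_{N-1}+m_N$, choose the embedding with $|d|_p\ge1$ and use Lemma~\ref{sym}(i)
to pass to $(\delta,\varepsilon)=(1,d^{-2})$. Then $\delta M_r=m_N$ is a unit. If
$p\nmid n_r$, take $(\delta,\varepsilon)=(\lambda d,\lambda^2)$, where $\lambda$ is
a power of $p$ that makes both numbers integral.

We show by descending induction on $a$ that all corners of $\Zb_a$ are equivalent.
This is trivial for $a=r+1$. Suppose that it holds for $a+1$. By \eqref{lift}, the
class of a corner $(Y,c)$ of $\Zb_a$ depends only on $Y$. By Corollary~\ref{chain}
with $b=r$, this class does not change under $\Pi_p(n_a)$, for any $p$. Hence it does
not depend on $Y$ either.

\medskip\noindent{\it Case} (B).\enspace
By Lemma~\ref{sym}(ii) it is enough to consider the degenerate system. Here $r\ge2$,
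the number $n_1=L$ is prime, and $n_a<L$ for $a\ge2$.

We first show that corners with the same sequence
$Y^1=(\zeta_1,\dots,\zeta_{M_1})$ are equivalent. Reverse the system as in
Lemma~\ref{sym}(iii). Its last level has $n_r=L$, and $Y^1$ defines a corner $c$ of
$\Zb_r$. The component through $c$ is the line spanned by the point
$w=(\zeta_1^{-1},\dots,\zeta_{M_1}^{-1})$, and $\gamma_{r-1}(w)=\sum_j\zeta_j$.

Let $p\ne L$ be a prime. A sum $\sum_{\zeta\in\mu_L}b_\zeta\zeta$ with integer
coefficients is divisible by $p$ in $\mathbb Z[\mu_L]$ only if all $b_\zeta$ are
congruent modulo $p$. The $\zeta_j$ form a proper nonempty subset of $\mu_L$, so
$\sum_j\zeta_j$ is not divisible by $p$. Since $p$ is unramified in
$\mathbb Z[\mu_L]$, this sum is a unit for some embedding in $\overline\QQ_p$. The
point $w$ is regular because $p\ne L$. So for this embedding it is good.

Only primes $p\ne L$ divide the numbers $n_a$ of the other levels. We can therefore
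repeat the induction of case (A), using Corollary~\ref{chain} with $b=r-1$ and
considering only corners that end with $c$. It shows that all such corners are
equivalent.

Now return to the original order of the levels and take $p=L$. The point $Z_{r+1}$
is good, since $n_r<L$. The group $\Pi_p(n_1)$ consists of all permutations of
$\mu_L$. By Corollary~\ref{chain} with $a=1$ and $b=r$, there is a corner $c'$ of
$\Zb_2$ such that the corners $(Y^1,c')$ are equivalent for all $Y^1$. We have
already seen that every corner is equivalent to one of these.
\epf

\begin{thebibliography}{MTV}

\bibitem[B]{B} Bethe, H. Zur Theorie der Metalle. I. {\it Z. Phys.} {\bf 71}
(1931), 205--226.

\bibitem[BM]{BM} Bellwood, O., Munro, W. Algebraic structure of finite-size Bethe
solutions in the Heisenberg chain. {\tt arXiv:2605.05589}.

\bibitem[BVV]{BVV} Babelon, O., de Vega, H., Viallet, C.-M. Exact solution of the
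$Z_{n+1}\times Z_{n+1}$ symmetric generalization of the XXZ model.
{\it Nucl. Phys. B} {\bf 200} (1982), 266--280.

\bibitem[BW]{BW} Bender, C., Wu, T.\,T. Anharmonic oscillator. {\it Phys. Rev.}
{\bf 184} (1969), 1231--1260.

\bibitem[CLV]{CLV} Chernyak, D., Leurent, S., Volin, D. Completeness of Wronskian
Bethe equations for rational $\mathfrak{gl}_{m|n}$ spin chains.
{\it Comm. Math. Phys.} {\bf 391} (2022), 969--1045.

\bibitem[DT]{DT} Dorey, P., Tateo, R. Excited states by analytic continuation of
TBA equations. {\it Nucl. Phys. B} {\bf 482} (1996), 639--659.

\bibitem[DZ]{DZ} Dvornicich, R., Zannier, U. Cyclotomic Diophantine problems
(Hilbert irreducibility and invariant sets for polynomial maps).
{\it Duke Math. J.} {\bf 139} (2007), 527--554.

\bibitem[EG]{EG} Eremenko, A., Gabrielov, A. Analytic continuation of eigenvalues
of a quartic oscillator. {\it Comm. Math. Phys.} {\bf 287} (2009), 431--457.

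\bibitem[JJZ]{JJZ} Jacobsen, J., Jiang, Y., Zhang, Y. Torus partition function of
the six-vertex model from algebraic geometry. {\it JHEP} {\bf 03} (2019), 152.

\bibitem[KP]{KP} Khoroshkin, S., Pakuliak, S. A computation of universal weight
function for quantum affine algebra $\Uqgln$. {\it J. Math. Kyoto Univ.} {\bf 48}
(2008), 277--321.

\bibitem[KPT]{KPT} Khoroshkin, S., Pakuliak, S., Tarasov, V. Off-shell Bethe
vectors and Drinfeld currents. {\it J. Geom. Phys.} {\bf 57} (2007), 1713--1732,
{\tt math.QA/0610517}.

\bibitem[KR]{KR} Kulish, P., Reshetikhin, N. Diagonalization of $GL(N)$ invariant
transfer matrices and quantum $N$-wave system (Lee model). {\it J. Phys. A}
{\bf 16} (1983), L591--L596.

\bibitem[MTV]{MTV} Mukhin, E., Tarasov, V., Varchenko, A. Bethe algebra of
homogeneous XXX Heisenberg model has simple spectrum. {\it Comm. Math. Phys.}
{\bf 288} (2009), 1--42.

\bibitem[P1]{P1} Prolhac, S. Riemann surface for TASEP with periodic boundaries.
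{\tt arXiv:2006.15096}.

\bibitem[P2]{P2} Prolhac, S. From the Riemann surface of TASEP to ASEP.
{\tt arXiv:2104.13864}.

\bibitem[P3]{P3} Prolhac, S. Riemann surfaces for integer counting processes.
{\tt arXiv:2206.01698}.

\bibitem[TV1]{TV1} Tarasov, V., Varchenko, A. Jackson integral representations for
solutions of the quantized Knizhnik--Zamolodchikov equation.
{\it St. Petersburg Math. J.} {\bf 6} (1995), 275--313.

\bibitem[TV2]{TV2} Tarasov, V., Varchenko, A. Bases of Bethe vectors and difference
equations with regular singular points. {\tt q-alg/9504011}.

\end{thebibliography}
\end{document}
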